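# A Short Proof That Markov Chain Intersections Survive Loop-Erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Peres and Schramm proved that when two independent transient Markov chains with a common transition kernel have infinitely many states in common, each a.s. shares infinitely many states with the loop-erasure of the other. We give a short proof that uses only the Markov property and Lévy's zero-one law. The same method improves the constant in their comparison of intersection probabilities from $1/256$ to $1/4$.

## §1. Introduction

Lawler (1991) showed that in $\mathbb Z^3$ and $\mathbb Z^4$, a simple random walk meets the loop-erasure of an independent walk infinitely often. Lyons, Peres and Schramm (2003), cited below as LPS, found that the lattice plays no role: for any transient chain, infinitely many intersections remain after one of the two paths is loop-erased. Together with the work of Pemantle (1991), their theorem determines when the wired uniform spanning forest is connected. Their proof rests on a converse to the second moment method, due to Fitzsimmons and Salisbury (1989) and Salisbury (1996). Here we give a direct proof with no moment estimates.

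Throughout, $\mathcal S$ is a countable state space. A chain is *transient* if it a.s. visits each state only finitely many times. In set operations, a sequence stands for the set of its terms.

**Definition.** Let $\gamma=\langle v_0,v_1,\ldots\rangle$ be a finite or infinite sequence in $\mathcal S$ in which no state appears infinitely often. Its **loop-erasure** $\mathsf{LE}(\gamma)=\langle u_0,u_1,\ldots\rangle$ starts at $u_0:=v_0$, and $u_{j+1}$ is the term of $\gamma$ that follows the last occurrence of $u_j$. If no term follows, then $\mathsf{LE}(\gamma)$ ends at $u_j$.

**Theorem 1.1** (Lyons, Peres and Schramm). *Suppose that $X$ and $Y$ are independent transient Markov chains on $\mathcal S$ with a common transition kernel and arbitrary initial states. Then*
$$
\mathbf P\bigl[\,|X\cap Y|=\infty,\ |\mathsf{LE}(X)\cap Y|<\infty\,\bigr]=0 .
$$

For $A\subseteq\mathcal S$, let $h_A(z)$ be the probability that the chain started at $z$ visits $A$ at some time $n\ge0$. This is increasing in $A$. We shall substitute for $A$ the random set
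$$
L:=\mathsf{LE}(X),
$$
so that $h_L$ is a random function on $\mathcal S$, determined by $X$. Everything we need to know about loop-erasure is contained in the next lemma, which concerns a single chain.

**Lemma 1.2.** *Let $X$ be a transient Markov chain on $\mathcal S$, with loop-erasure $L$. For every fixed $A\subseteq\mathcal S$ and every $t\in(0,1)$,*
$$
\mathbf P\bigl[X\cap A\ne\emptyset,\ \ h_L\le t\text{ everywhere on }A\bigr]\le t\,\mathbf P[X\cap A\neq\emptyset].
$$

The lemma also gives a quantitative statement.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1,*
$$
\mathbf P[\mathsf{LE}(X)\cap Y\neq\emptyset]\ \ge\ \tfrac14\,\mathbf P[X\cap Y\neq\emptyset].
$$

Lemma 1.2 of LPS is this inequality with the constant $2^{-8}$, which is also the constant used in the recent work of Cai (2026). Like that lemma, Theorem 1.3 holds for killed chains; see Remark 4.1.

Section 2 compares our argument informally with the original one. Section 3 contains the entire proof of Lemma 1.2 and Theorem 1.1. Theorem 1.3 is proved in Section 4, and Section 5 has an extension to chains with different kernels and a question.

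## §2. The Selection Problem and a Way Around It

We start from an observation in Section 2 of LPS. Suppose that $X_m=Y_n$ for given $m$ and $n$. The two futures are then exchangeable. So with probability at least $1/2$, the future of $Y$ reaches at least as far back along $\mathsf{LE}\langle X_0,\ldots,X_m\rangle$ as the future of $X$ does. In that case $Y$ visits a state that is never erased.

The trouble is that $(m,n)$ has to be selected by looking at the paths, and this biases at least one of the futures. LPS therefore take a weighted sum over all pairs $(m,n)$ and apply the second moment method to it. To show that suitable weights exist, they prove a form of the Fitzsimmons–Salisbury theorem, using an inequality of Burkholder, Davis and Gundy three times. Finally, they pass from a positive probability to an almost sure statement by conditioning on long initial segments and applying Lévy's zero-one law.

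We avoid the selection problem by restarting only one chain at a time. Given all of $Y$, the first visit of $X$ to a tail of $Y$ is a stopping time for $X$, and Lemma 1.2 shows that $h_L$ is unlikely to be small throughout that tail. Given all of $X$, the function $h_L$ is fixed, and $h_L(Y_n)$ tends to $0$ unless $Y$ visits $L$ infinitely often. These two facts give the theorem. We never need the law of $Y$ after a meeting point.

Lemma 1.2 is thus a one-chain version of the observation of LPS, with a deterministic quantile in place of the future of $Y$. The fact about $h_L(Y_n)$ is classical (compare Durrett (2010), Section 6.3), though we include its proof. Lower bounds on the probability of hitting a loop-erased path are familiar in three dimensions as "hittability" estimates; see Kozma (2007) and Cai, Croydon, Li and Shiraishi (2026). Those estimates use the geometry of the space, and we do not rely on them.

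## §3. Hitting the Loop-Erasure

*Proof of Lemma 1.2.* Decompose the event $\{X\cap A\ne\emptyset\}$ according to the path of $X$ up to its first visit to $A$. This partitions it into countably many events of the form
$$
B=\bigl\{\langle X_0,\ldots,X_m\rangle=\gamma\bigr\},
$$
where $\gamma$ is a finite path ending at a state $z\in A$. It suffices to show that $\mathbf P[h_L(z)\le t\mid B]\le t$ whenever $\mathbf P[B]>0$.

Write $\mathsf{LE}(\gamma)=\langle u_0,\ldots,u_J\rangle$, so that $u_J=z$. Put $U_j:=\{u_0,\ldots,u_j\}$ and $U_{-1}:=\emptyset$. Since $h_{U_{-1}}(z)=0$ and $h_{U_J}(z)=1$, there is an index $k\in\{0,\ldots,J\}$, depending only on $\gamma$ and $t$, such that
$$
h_{U_{k-1}}(z)\le t<h_{U_k}(z).
$$
By the Markov property, given $B$, the future $\langle X_m,X_{m+1},\ldots\rangle$ avoids $U_{k-1}$ with probability at least $1-t$. When it does, each of $u_0,\ldots,u_{k-1}$ has the same last occurrence in $X$ as in $\gamma$. By the definition of loop-erasure, $L$ then begins with $u_0,\ldots,u_k$, and hence $h_L(z)\ge h_{U_k}(z)>t$. ∎

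*Proof of Theorem 1.1.* Let $A_N:=\{Y_n: n\ge N\}$, and let $\mathcal F_n$ be the $\sigma$-field generated by the whole path $X$ and by $Y_0,\ldots,Y_n$. For $n\ge N$, independence and the Markov property of $Y$ give
$$
h_L(Y_n)=\mathbf P[L\cap A_n\ne\emptyset\mid\mathcal F_n]\le\mathbf P[L\cap A_N\ne\emptyset\mid\mathcal F_n].
\tag{3.1}
$$
By Lévy's zero-one law, the right-hand side converges a.s. as $n\to\infty$ to the indicator of $\{L\cap A_N\neq\emptyset\}$. Since $Y$ is transient, a.s. on the event $\{|L\cap Y|<\infty\}$ there is some $N$ with $L\cap A_N=\emptyset$. Therefore
$$
h_L(Y_n)\to0\quad\text{a.s. on }\{|L\cap Y|<\infty\}.
\tag{3.2}
$$

Now fix $t\in(0,1)$ and consider the events
$$
E_N:=\{X\cap A_N\neq\emptyset,\ \ h_L\le t\text{ everywhere on }A_N\}.
$$
Conditioning on $Y$ and applying Lemma 1.2, we get $\mathbf P[E_N]\le t$ for every $N$. If $X\cap Y$ is infinite, then $X$ meets every $A_N$. If in addition $L\cap Y$ is finite, then by (3.2), a.s. $E_N$ occurs for all large $N$. Hence
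$$
\mathbf P\bigl[\,|X\cap Y|=\infty,\ |L\cap Y|<\infty\,\bigr]\le\liminf_{N\to\infty}\mathbf P[E_N]\le t .
$$
Let $t\downarrow0$. ∎

## §4. Comparing Intersection Probabilities

*Proof of Theorem 1.3.* Let $\sigma:=\inf\{n\ge0: h_L(Y_n)>1/2\}$, a stopping time for the filtration $\langle\mathcal F_n\rangle$ above. Condition on $Y$ and apply Lemma 1.2 with $A$ the range of $Y$ and $t=1/2$. This gives
$$
\mathbf P[\sigma<\infty]\ge\tfrac12\,\mathbf P[X\cap Y\ne\emptyset].
$$
Using the equality in (3.1) on each event $\{\sigma=n\}$, we also have
$$
\mathbf P[L\cap Y\neq\emptyset]\ \ge\ \mathbf E\bigl[h_L(Y_\sigma);\ \sigma<\infty\bigr]\ \ge\ \tfrac12\,\mathbf P[\sigma<\infty].
\tag{4.1}
$$
The two bounds together prove the theorem. ∎

**Remark 4.1.** The proofs of Lemma 1.2 and Theorem 1.3 do not require the paths to be infinite, so they apply unchanged to substochastic kernels. This covers chains killed on leaving a set or at independent geometric times. One may also attach a fixed finite sequence to the front of $X$ before erasing loops, as in Lemma 4.1 of LPS. The only change is to attach the same sequence to $\gamma$ in the proof of Lemma 1.2.

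## §5. Concluding Remarks

We never exchanged the futures of $X$ and $Y$, so the two kernels need not be equal.

**Corollary 5.1.** *Let $X$ and $Y$ be independent transient Markov chains on $\mathcal S$, possibly with different kernels, and with hitting probabilities $h_A(z)$ and $h'_A(z)$, respectively. Suppose that for some $c>0$, we have $h'_A(z)\ge c\,h_A(z)$ for all $A$ and $z$. Then the conclusion of Theorem 1.1 holds, and that of Theorem 1.3 holds with the constant $c/4$.*

*Proof.* Lemma 1.2 involves only $X$. The relations (3.1) and (3.2) hold with $h'_L$ in place of $h_L$. Since $h_L\le h'_L/c$, (3.2) also holds as written, and the rest of the proof of Theorem 1.1 is the same. In (4.1), the middle term becomes $\mathbf E[h'_L(Y_\sigma);\ \sigma<\infty]$, which is at least $(c/2)\,\mathbf P[\sigma<\infty]$. ∎

Even for equal kernels, the constant in Theorem 1.3 cannot be raised to $1$.

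**Example 5.2.** Let $\mathcal S=\{x,y\}$. At each step the chain moves to the other state or is killed, each with probability $1/2$. Start $X$ at $x$ and $Y$ at $y$. The paths are disjoint exactly when both chains die at their first step, so $\mathbf P[X\cap Y\ne\emptyset]=3/4$. On the other hand, $L\cap Y=\emptyset$ exactly when $X$ dies at $x$ and $Y$ dies at its first step. These independent events have probabilities $2/3$ and $1/2$, so $\mathbf P[L\cap Y\neq\emptyset]=2/3$. The ratio is $8/9$. The same values arise without killing if death at $x$ and at $y$ is replaced by escape along two disjoint one-way rays.

**Question 5.3.** The best constant in Theorem 1.3 lies in $[1/4,\,8/9]$. What is its value?
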